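\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,enumitem,tikz-cd}
\usepackage[margin=1.18in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{uthm}{Theorem}
\newtheorem*{uprop}{Proposition}
\newtheorem{thmalph}{Theorem}
\renewcommand{\thethmalph}{\Alph{thmalph}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{const}[thm]{Construction}
\newtheorem{notn}[thm]{Notation}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\cA}{\mathcal A}\newcommand{\cC}{\mathcal C}\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}\newcommand{\cJ}{\mathcal J}\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}\newcommand{\cR}{\mathcal R}\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}\newcommand{\cV}{\mathcal V}\newcommand{\cW}{\mathcal W}
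\newcommand{\cX}{\mathcal X}\newcommand{\cY}{\mathcal Y}\newcommand{\bZ}{\mathbb Z}
\newcommand{\PR}{\mathrm{Pr}}\newcommand{\Cat}{\mathrm{Cat}}\newcommand{\CAT}{\widehat{\mathrm{Cat}}}
\newcommand{\St}{\mathrm{StRing}}\newcommand{\Sp}{\mathrm{Sp}}\newcommand{\Aff}{\mathrm{Aff}}
\newcommand{\Sk}{\mathrm{Sk}}\newcommand{\Fin}{\mathrm{Fin}}\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\CAlg}{CAlg}\DeclareMathOperator{\Mod}{Mod}\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Fun}{Fun}\DeclareMathOperator{\Ind}{Ind}\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}\DeclareMathOperator{\colim}{colim}

\title[Presentable $(\infty,n)$-categories: A L\"owenheim--Skolem theorem]{Presentable $(\infty,n)$-categories: A L\"owenheim--Skolem theorem and conservativity of cocompletion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
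We prove a L\"owenheim--Skolem theorem for presentable $(\infty,n)$-categories. It implies that, for all $n$ and all uncountable regular cardinals $\kappa$, the passage from $\kappa$-compactly generated to presentable $(\infty,n)$-categories is conservative, as is change of cardinal for Stefanich rings. It also gives an embedding theorem for $(\infty,n)$-categories with $\kappa$-small colimits in every dimension. We show that conservativity fails for finite colimits when $n\geq2$, and that for $n\geq3$ a presentable $(\infty,n)$-category can have a proper class of autoequivalences.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

\subsection*{The role of presentability in the literature}

A presentable $(\infty,1)$-category is obtained from a small $(\infty,1)$-category with $\kappa$-small colimits by adjoining all remaining colimits. Stefanich \cite{Ste20} extended the notion to every $n$, and his presentable $(\infty,n)$-categories now appear in several places:
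\begin{itemize}[leftmargin=*]
\item[\guillemotright] They are the coefficients of higher quasicoherent sheaf theory \cite{Ste21}.
\item[\guillemotright] They are the setting for universal properties of categories of motives \cite{Sch25,Aok26}.
\item[\guillemotright] Their commutative algebras assemble, as $n$ grows, into the \emph{Stefanich rings}, which are dual to the \emph{Gestalten} of Scholze and Stefanich \cite{Sch26}.
\end{itemize}
Moser, Rasekh and Rovelli \cite{MRR1} name the extension of \cite[Chapter 5]{HTT} to these objects as one purpose of a theory of $(\infty,n)$-(co)limits.

Two versions of higher presentability are in use. For each regular cardinal $\kappa$ there is an $\infty$-category $n\PR^\kappa$ of \emph{$\kappa$-compactly generated $(\infty,n)$-categories}. Aoki \cite{Aok25} proved that Stefanich's $\infty$-category $n\PR$ is their colimit over all $\kappa$. For $n=1$ this colimit is a union. For $n\geq2$ the transition functors alter the objects, since they adjoin new colimits of cells in every dimension. Geometric applications usually fix a single $\kappa$, often $\aleph_1$.

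This raises a question of consistency. Can enlarging $\kappa$ turn a morphism into an equivalence, create a solution to an extension problem, or make a nonempty Gestalt empty? We answer it for all $n$.

\subsection*{Presentability in terms of \texorpdfstring{$(\infty,n)$}{(infinity,n)}-colimits}

Let $\kappa$ be uncountable. An object of $n\PR^\kappa$ amounts to a small $(\infty,n)$-category $C$ that is \emph{hereditarily $\kappa$-cocomplete}: $C$ and all its iterated homs have $\kappa$-small colimits, and composition preserves them. Its image in $n\PR$ is the cocompletion $\widehat C$, in which all small colimits have been adjoined at every level and the $\kappa$-small ones have been kept. One would like the functor $C\to\widehat C$ to lose no information. For $n=1$ this is classical; see \cite[\S5.3.5]{HTT}.

\begin{uprop}[Gabriel--Ulmer, Lurie]
Given a small $(\infty,1)$-category $C$ with $\kappa$-small colimits, the functor $C\to\widehat C=\Ind_\kappa C$ is fully faithful.
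\end{uprop}

For $n=2$, the following is a consequence of \cite[Theorem 3.9]{Aok25}.

\begin{uthm}[Aoki]
Given a small hereditarily $\kappa$-cocomplete $(\infty,2)$-category $C$, the functor $C\to\widehat C$ is a monomorphism on underlying $\infty$-categories.
\end{uthm}

Both results rest on the Yoneda lemma. One describes $\widehat C$ by limit-preserving presheaves, valued in spaces or in presentable $\infty$-categories, and observes that the representables are among them. For $n=3$ the presheaves would take values in $2\PR$, which does not have all limits \cite[Theorem B]{Aok25}. To our knowledge, for $n\geq3$ it was not known whether $\widehat C$ can be trivial when $C$ is not.

\subsection*{Overview of the results}

The main result is Theorem~\ref{LS}, together with Corollary~\ref{conservative}.

\begin{thmalph}\label{A}
Let $\kappa$ be an uncountable regular cardinal and $n\geq0$. Consider a commutative square
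\[
\begin{tikzcd}
A\ar[r]\ar[d]&X\ar[d]\\ B\ar[r]\ar[ru,dashed]&Y
\end{tikzcd}
\]
in $n\PR^\kappa$, with $A$ and $B$ $\kappa$-compact. If it has a diagonal filler in $n\PR$, then it has one in $n\PR^\kappa$. In particular, the functor $n\PR^\kappa\to n\PR$ is conservative. The same statements hold for commutative algebras, and for the functors $\St^\kappa\to\St^\lambda$ between $\infty$-categories of Stefanich rings, for all regular $\lambda\geq\kappa$.
\end{thmalph}

As Theorem~\ref{embedding}, we deduce an embedding theorem in all dimensions.

\begin{thmalph}\label{B}
Let $\kappa$ be uncountable and $C$ a small hereditarily $\kappa$-cocomplete $(\infty,n)$-category. Given a functor $J\to J'$ between $\kappa$-compact $(\infty,n)$-categories, a diagram $J\to C$ extends to $J'$ if and only if the composite $J\to\widehat C$ does. In particular, $C\to\widehat C$ reflects invertibility of cells, equivalence of parallel cells, existence of adjoints, and $\kappa$-small colimits at every level.
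\end{thmalph}

Theorems~\ref{finite} and~\ref{wild} show that uncountability is necessary, and that ``conservative'' cannot be improved to ``inclusion of a subcategory''.

\begin{thmalph}\label{C}
\leavevmode
\begin{enumerate}[leftmargin=*]
\item For $n\geq2$, there is a nonzero object of $n\PR^{\aleph_0}$ whose image in $n\PR$ is zero. Hence $n\PR^\kappa\to n\PR$ is conservative if and only if $n\leq1$ or $\kappa$ is uncountable.
\item For $n\geq3$, there is an $\aleph_1$-compact object of $n\PR^{\aleph_1}$ whose image in $n\PR$ has a proper class of pairwise inequivalent autoequivalences. Hence $n\PR^\kappa\to n\PR$ is not a monomorphism for any $\kappa$.
\end{enumerate}
\end{thmalph}

We do not decide whether $2\PR^\kappa\to2\PR$ is a monomorphism for uncountable $\kappa$.

The proof of Theorem~\ref{A} uses no limits in $n\PR$. Take an elementary submodel $M$ of the universe of sets with fewer than $\kappa$ elements. The simplices of a presentable $\infty$-category $\cA$ that lie in $M$ form a small $\infty$-category, and the colimit cones that lie in $M$ restrict to cones in it. These data present a new presentable $\infty$-category $\tau\cA$. We show that $\tau$ preserves tensor products and, in a suitable sense, colimits. It can therefore be applied to modules, then to modules over module categories, and so on. This retracts the part of $n\PR$ lying in $M$ onto $n\PR^\kappa$.

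Restricting a structure to an elementary submodel is a standard method in set-theoretic topology \cite{Dow88,Ban91}. The heuristic behind Theorem~\ref{A} is L\'evy's theorem that $\Sigma_1$ statements reflect to $H(\kappa)$ for uncountable $\kappa$ \cite{Lev65}. The conclusion of Theorem~\ref{B} is purity in the sense of \cite[Chapter 2]{AR94}. The proof of Theorem~\ref{C}(2) uses an idea of Stefanich and Scholze \cite{Ste21,Sch26}: pullback along an affine morphism acquires a left adjoint after sufficient categorification. The example itself was suggested by their Cartier duality for Gestalten.

\subsection*{Conventions}

We model $\infty$-categories by quasi-categories and use a sequence of universes as in \cite{HTT}. We do not distinguish small from essentially small. We write $\cS$ for spaces, $\Cat$ and $\CAT$ for small and large $\infty$-categories, and $\cP(K)$ for presheaves on $K$. A \emph{cone} is a diagram of shape $I^\triangleright$ with $I$ small. The letters $\kappa\leq\lambda$ denote small infinite regular cardinals.

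\section{Presentable \texorpdfstring{$(\infty,n)$}{(infinity,n)}-categories and change of cardinal}

Section~\ref{sec:def} recalls the definitions and expresses them through $(\infty,n)$-colimits. Section~\ref{sec:LS} proves Theorems~\ref{A} and~\ref{B}, with the technical input postponed to Section~\ref{sec:aux}.

\subsection{Presentable \texorpdfstring{$(\infty,n)$}{(infinity,n)}-categories}\label{sec:def}

\begin{notn}
Let $\PR$ be the symmetric monoidal $\infty$-category of presentable $\infty$-categories and colimit-preserving functors. Its zero object $0$ is the contractible $\infty$-category. We write $\cA_\kappa$ for the $\kappa$-compact objects of $\cA$. Let $\PR^\kappa\subset\PR$ consist of the $\kappa$-compactly generated $\infty$-categories and the functors that preserve $\kappa$-compact objects.
\end{notn}

\begin{rmk}\label{facts}
We use the following facts; see \cite[\S2.1]{Aok25}. Let $\cV\in\CAlg(\PR^\kappa)$.
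\begin{enumerate}[leftmargin=*]
\item The inclusion $\PR^\kappa\to\PR$ is conservative, symmetric monoidal, and preserves small colimits.
\item The $\infty$-category $\Mod_\cV(\PR^\kappa)$ belongs to $\CAlg(\PR^\kappa)$. The modules $\cV\otimes\cP(K)$ with $K\in\Cat_\kappa$ are $\kappa$-compact, and those with $K=[m]$ generate under colimits.
\item The functor $A\mapsto\Mod_A(\cV)$ from $\CAlg(\cV)$ to $\CAlg(\Mod_\cV(\PR^\kappa))$ is fully faithful and preserves colimits and $\kappa$-compact objects. It commutes with base change in $\cV$ by \cite[Theorem 4.8.4.6]{HA}.
\item If $\kappa$ is uncountable, a commutative algebra in $\cV$, or a module over a $\kappa$-compact commutative algebra, is $\kappa$-compact exactly when its underlying object is. This holds because free algebras and bar resolutions are countable colimits.
\end{enumerate}
\end{rmk}

\begin{defn}[{\cite[Definition 1.2]{Aok25}}]
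Set $0\PR^\kappa=\cS$ and $(n+1)\PR^\kappa=\Mod_{n\PR^\kappa}(\PR^\kappa)$. The \emph{change of cardinal} functors $f_n\colon n\PR^\kappa\to n\PR^\lambda$ are the morphisms of $\CAlg(\PR)$ given by
\[
f_0=\mathrm{id}_\cS,\qquad f_{n+1}(\cX)=n\PR^\lambda\otimes_{n\PR^\kappa}\cX.
\]
A \emph{presentable $(\infty,n)$-category} is an object of the filtered colimit $n\PR=\colim_\kappa n\PR^\kappa$.
\end{defn}

This agrees with Stefanich's definition by \cite[Theorem A]{Aok25}.

\begin{defn}[{\cite[Remark 2.10]{Aok25}, \cite{Sch26}}]
The $\infty$-category $\St^\kappa$ of \emph{Stefanich rings} is the colimit in $\PR^\kappa$ of the sequence
\[
\CAlg(0\PR^\kappa)\to\CAlg(1\PR^\kappa)\to\CAlg(2\PR^\kappa)\to\cdots
\]
given by Remark~\ref{facts}(3). The functors $\CAlg(f_n)$ induce $f_\infty\colon\St^\kappa\to\St^\lambda$.
\end{defn}

We next describe these objects in terms of colimits. We regard $Cat_{(\infty,n)}$ as the $\infty$-category of $\infty$-categories enriched in $Cat_{(\infty,n-1)}$, and take $(\infty,n)$-colimits in the enriched sense. For the comparison with the definition of \cite{MRR1}, see \cite{MRR2}.

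\begin{defn}\label{hereditary}
Let $\kappa$ be uncountable. Every space is \emph{hereditarily $\kappa$-cocomplete}, and every map of spaces is \emph{hereditarily $\kappa$-cocontinuous}. For $n\geq1$, an $(\infty,n)$-category is \emph{hereditarily $\kappa$-cocomplete} if
\begin{enumerate}[leftmargin=*]
\item its hom $(\infty,n-1)$-categories are hereditarily $\kappa$-cocomplete, and pre- and postcomposition with each $1$-morphism are hereditarily $\kappa$-cocontinuous;
\item it has conical colimits indexed by $\kappa$-small $\infty$-categories, and tensors by $\kappa$-compact $(\infty,n-1)$-categories.
\end{enumerate}
A functor between two such is \emph{hereditarily $\kappa$-cocontinuous} if it is so on homs and preserves the colimits in (2).
\end{defn}

The following dictionary is a formal consequence of enriched category theory, and we claim no novelty for it; compare \cite[Example 5.36]{Chu26}. A proof is included in Section~\ref{sec:dictionary}.

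\begin{prop}\label{dictionary}
For $\kappa$ uncountable, there are morphisms $P_n^\kappa\colon Cat_{(\infty,n)}\to n\PR^\kappa$ in $\CAlg(\PR^\kappa)$ with symmetric monoidal equivalences $f_nP_n^\kappa\simeq P_n^\lambda$. The right adjoint $U_n^\kappa$ of $P_n^\kappa$ is a monomorphism of $\infty$-operads. Its image consists of the hereditarily $\kappa$-cocomplete $(\infty,n)$-categories, and of the functors $C_1\times\dots\times C_k\to C$ that are hereditarily $\kappa$-cocontinuous in each variable.
\end{prop}

\begin{rmk}\label{hat}
Under this dictionary, the right adjoint of $f_n$ is the inclusion of the hereditarily $\lambda$-cocomplete $(\infty,n)$-categories among the hereditarily $\kappa$-cocomplete ones. So $f_n$ freely adjoins $\lambda$-small colimits at every level, while keeping the $\kappa$-small ones.

In the next universe we may take for $\lambda$ the cardinality $\kappa_0$ of the small universe. Stefanich's original definition of $n\PR$ amounts to taking the $\kappa_0$-compact objects of $n\PR^{\kappa_0}$, and $f_n$ restricts to the functor $n\PR^\kappa\to n\PR$; see \cite[\S2.3]{Aok25}. For small $C$, we write $C\to\widehat C$ for the unit of this adjunction.
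\end{rmk}

\subsection{Conservativity with respect to varying \texorpdfstring{$\kappa$}{kappa}}\label{sec:LS}

Here $\kappa$ is uncountable. Fix a regular cardinal $\theta$ such that the universes in use belong to $H(\theta)$, the set of sets of hereditary cardinality less than $\theta$.

\begin{defn}
A \emph{$\kappa$-model} is an elementary submodel $M$ of $(H(\theta),\in)$ such that $|M|<\kappa$, $\kappa\in M$, and $M\cap\kappa$ is an ordinal.
\end{defn}

\begin{rmk}\label{models}
Any subset of $H(\theta)$ with fewer than $\kappa$ elements is contained in a $\kappa$-model. Indeed, take the union of a chain $M_0\prec M_1\prec\cdots$ of elementary submodels of size less than $\kappa$, with $\sup(M_i\cap\kappa)\subset M_{i+1}$. We always assume that $M$ contains the universes, $\lambda$, and the countably many $\infty$-categories and functors named above.

We use elementarity in one way. If an object with some property exists, and the property has parameters in $M$, then such an object exists in $M$. For instance, if $x\in M$ and $|x|<\kappa$, then a bijection $|x|\to x$ exists in $M$, and so $x\subset M$.
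\end{rmk}

\begin{defn}
Given a simplicial set $X\in M$, its \emph{trace} $X^M\subset X$ consists of the simplices that belong to $M$. A map $p\colon X\to Y$ in $M$ restricts to $p^M\colon X^M\to Y^M$.
\end{defn}

A trace has fewer than $\kappa$ simplices, so we regard it as small. By Lemma~\ref{basic}, traces of $\infty$-categories are $\infty$-categories, and traces commute with cones and slices.

\begin{defn}
Let $\cA\in M$ be an $\infty$-category with small colimits. A functor $F\colon\cA^M\to\cD$ is \emph{$M$-cocontinuous} if, for every colimit cone $p\colon I^\triangleright\to\cA$ in $M$, the cone
\[
Fp^M\colon(I^M)^\triangleright\to\cD
\]
is a colimit cone. Neither $F$ nor $\cD$ is required to lie in $M$.
\end{defn}

The shape changes from $I$ to $I^M$. In particular, the inclusion $\cA^M\to\cA$ is usually not $M$-cocontinuous.

\begin{defn}
Let $f\colon\cV\to\cW$ be a morphism of $\PR$ in $M$, with $\cV\in\PR^\kappa$. An \emph{$M$-splitting} of $f$ is an $M$-cocontinuous functor $r\colon\cW^M\to\cV$ such that the restriction of $rf^M$ to $(\cV_\kappa)^M$ is equivalent to the inclusion.
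\end{defn}

The next theorem is the core of the paper. It is proved in Section~\ref{sec:splitting}.

\begin{thm}\label{splitting}
Given a $\kappa$-model $M$, each of the functors
\[
n\PR^\kappa\to n\PR^\lambda,\qquad\CAlg(n\PR^\kappa)\to\CAlg(n\PR^\lambda),\qquad\St^\kappa\to\St^\lambda
\]
has an $M$-splitting. For the first one, the splitting can be chosen symmetric monoidal.
\end{thm}

We view a commutative square as a morphism $\sigma\colon a\to g$ in the $\infty$-category of arrows. It has a diagonal filler exactly when it factors through an invertible arrow.

\begin{thm}\label{LS}
Let $f\colon\cV\to\cW$ be one of the functors in Theorem~\ref{splitting}, or its colimit over $\lambda$. Let $\sigma\colon a\to g$ be a square in $\cV$, where $a$ is an arrow between $\kappa$-compact objects. If $f\sigma$ has a diagonal filler, then so does $\sigma$.
\end{thm}

\begin{proof}
A filler in a filtered colimit of $\infty$-categories exists at some stage, so we may fix $\lambda$. Choose a $\kappa$-model $M$ containing $\sigma$ and a filler of $f\sigma$, and let $r$ be an $M$-splitting of $f$.

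For $X\in\cV^M$, the tautological cone on $(\cV_\kappa)_{/X}$ is a colimit cone in $M$. Its trace is the tautological cone on $((\cV_\kappa)^M)_{/X}$. Since $rf^M$ is $M$-cocontinuous, it is therefore left Kan extended from $(\cV_\kappa)^M$. So the given equivalence on $(\cV_\kappa)^M$ extends to a natural transformation
\[
c_X\colon rf(X)\to X\qquad(X\in\cV^M).
\]
By naturality, $\sigma$ is equivalent to the composite
\[
a\xrightarrow{\ c_a^{-1}\ }rf(a)\xrightarrow{\ rf(\sigma)\ }rf(g)\xrightarrow{\ c_g\ }g.
\]
The middle square factors through an invertible arrow, because $f\sigma$ does so in $\cW^M$. Hence so does $\sigma$.
\end{proof}

\begin{cor}\label{conservative}
Each functor $f$ in Theorem~\ref{LS} is conservative, and two $\kappa$-compact objects with equivalent images are equivalent. A $\kappa$-compact object of $n\PR^\kappa$ is dualizable, or invertible, if its image in $n\PR$ is.
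\end{cor}

\begin{proof}
Suppose that $f(g)$ is invertible. By Theorem~\ref{LS}, $g$ has the right lifting property against $S^k\otimes A\to A$ for all $\kappa$-compact $A$ and all $k\geq-1$. Thus $\Map(A,g)$ is an equivalence for all such $A$, and so $g$ is invertible. For the other claims, choose $M$ containing the equivalence or the duality data, and apply an $M$-splitting.
\end{proof}

\begin{thm}\label{embedding}
Let $C$ be a small hereditarily $\kappa$-cocomplete $(\infty,n)$-category, and $J\to J'$ a functor between $\kappa$-compact $(\infty,n)$-categories. A diagram $J\to C$ extends to $J'$ if and only if the composite $J\to\widehat C$ does.
\end{thm}

\begin{proof}
Work in the next universe with $\lambda=\kappa_0$, and write $C=U_n^\kappa X$. The diagram corresponds to a morphism $x\colon P_n^\kappa J\to X$. An extension with values in $\widehat C$ corresponds to an extension of $f_n(x)$ to $P_n^\lambda J'\simeq f_nP_n^\kappa J'$. The objects $P_n^\kappa J$ and $P_n^\kappa J'$ are $\kappa$-compact. Also $f_n$ preserves the terminal object, which for $n\geq1$ is $0$. Now apply Theorem~\ref{LS}, with $g$ the arrow from $X$ to the terminal object.
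\end{proof}

\begin{rmk}
The remaining claims of Theorem~\ref{B} are special cases. Write $C_k$ for the $k$-cell. Extension along $C_k\to C_{k-1}$ expresses invertibility, and extension along $\partial C_{k+1}\to C_k$ expresses equivalence of parallel cells. For adjoints, use the suspensions of the inclusion of an arrow into the walking adjunction, which is countable. Finally, $C\to\widehat C$ preserves $\kappa$-small colimits at every level and reflects invertible cells, so it reflects these colimits.
\end{rmk}

\section{Sharpness of the results}

We prove the two parts of Theorem~\ref{C}. Section~\ref{sec:finite} treats finite colimits, and Section~\ref{sec:wild} treats autoequivalences.

\subsection{Failure for finite colimits}\label{sec:finite}

The counterexample is an Eilenberg swindle.

\begin{thm}\label{finite}
Given $n\geq2$, there is a nonzero commutative algebra in $n\PR^{\aleph_0}$ whose image in $n\PR^{\aleph_1}$ is zero.
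\end{thm}

\begin{proof}
Let $\cJ\in\PR^{\aleph_0}$ be freely generated by an object $x$ and an equivalence $x\to x\sqcup x$. It is obtained from $\cP([0])$ by pushouts along $\cP(\partial[1])\to\cP([1])$ and $\cP([1])\to\cP([0])$, so it is compact. Let $\cX^\kappa$ be the cofiber in $2\PR^\kappa$ of
\[
\cJ\otimes-\colon\PR^\kappa\to\PR^\kappa.
\]
Then $f_2\cX^{\aleph_0}\simeq\cX^{\aleph_1}$. Moreover, $\cX^\kappa$ is the symmetric monoidal localization of $\PR^\kappa$ onto those $\cC$ for which the internal hom $[\cJ,\cC]$ vanishes. The $\kappa$-compact objects of $[\cJ,\cC]$ are the objects $x\in\cC_\kappa$ equipped with an equivalence $x\simeq x\sqcup x$. So $\cC$ lies in $\cX^\kappa$ exactly when every such $x$ is initial.

A compact space has finitely many components. Hence $\cS$ lies in $\cX^{\aleph_0}$, which is therefore nonzero. Now let $\cC$ lie in $\cX^{\aleph_1}$, and let $y\in\cC_{\aleph_1}$. The object $x=\coprod_{\mathbb N}y$ satisfies $x\simeq x\sqcup x$, so it is initial, and so is its retract $y$. Thus $\cC=0$, and $\cX^{\aleph_1}=0$.

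For $n>2$, apply $A\mapsto\Mod_A$ repeatedly. This commutes with change of cardinal, and $\Mod_A$ is zero exactly when $A$ is.
\end{proof}

In particular, the monomorphism statement of \cite[Theorem 3.9]{Aok25} should be read with $\kappa$ uncountable.

\subsection{A proper class of autoequivalences}\label{sec:wild}

Fix $n\geq3$, and let $\lambda$ be uncountable. We construct a countably presented abelian group stack with one point for each ordinal, and let it act by translation on its own $(\infty,n)$-category of sheaves.

\begin{notn}
Let $\Aff^\lambda$ be the opposite of the $\infty$-category of stable $\lambda$-compact objects $B$ of $\CAlg(\PR^\lambda)$. It is small and has finite limits, with terminal object $*=\Spec\Sp$. For $S=\Spec B$, let
\[
\Gamma(S)\in\CAlg((n-1)\PR^\lambda)
\]
be obtained from $B$ by applying the functor of Remark~\ref{facts}(3) $n-2$ times. Set
\[
\cO^\lambda(S)=\Mod_{\Gamma(S)}((n-1)\PR^\lambda).
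\]
This is a $\lambda$-compact object of $n\PR^\lambda$. We extend $\Gamma$ and $\cO^\lambda$ to presheaves on $\Aff^\lambda$ by sending colimits to limits. The limits are taken in $\CAlg((n-1)\PR^\lambda)$ and in $\Mod_{(n-1)\PR^\lambda}(\PR)$, respectively.
\end{notn}

\begin{lem}\label{sharp}
Given $u\colon S'\to S$ in $\Aff^\lambda$, the functor $u^*\colon\cO^\lambda(S)\to\cO^\lambda(S')$ has an $\cO^\lambda(S)$-linear left adjoint $u_\sharp$. For every presheaf $Z$ over $S$, the map $u^*\Gamma(Z)\to\Gamma(S'\times_SZ)$ is an equivalence.
\end{lem}

\begin{proof}
Since $n\geq3$, we can write $\Gamma(S)=\Mod_A(\cU)$ and $\Gamma(S')=\Mod_{A'}(\cU)$. Here $A\to A'$ is a map of $\lambda$-compact commutative algebras in $\cU=(n-2)\PR^\lambda$. By \cite[Remark 4.8.4.8]{HA}, $\Gamma(S')$ is self-dual as a $\Gamma(S)$-module in $\PR$, with evaluation and coevaluation given by the diagonal bimodule $A'$. These two functors preserve $\lambda$-compact objects by Remark~\ref{facts}(4). So $\Gamma(S')$ is dualizable in $\cO^\lambda(S)$, and $u^*$ has the linear left adjoint $\Gamma(S')^\vee\otimes_{\Gamma(S')}-$.

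The second claim holds for representable $Z$, because $A\mapsto\Mod_A$ preserves pushouts. Both sides take colimits in $Z$ to limits, because $u^*$ is a right adjoint and colimits of presheaves are universal.
\end{proof}

\begin{const}
Let $X\in\Aff^\lambda$ correspond to the stable presentably symmetric monoidal $\infty$-category freely generated by an object $V$ and morphisms
\[
d\colon V\to V\otimes V,\qquad\ell\colon V\otimes V\to\mathbf 1.
\]
It comes from $\Aff^{\aleph_1}$. The space $X(\Spec B)$ consists of the triples $(V,d,\ell)$ with $V\in B_\lambda$.

Each ordinal $\alpha<\lambda$, viewed as a set, defines a point $x_\alpha\colon*\to X$. We take $V=\Sigma^\infty_+\alpha$, with $d$ the diagonal and $\ell$ the characteristic function of the relation $<$.
\end{const}

\begin{lem}\label{ordinals}
If $x_\alpha$ and $x_\beta$ become equivalent in $X(\Spec B)$ for some $B\neq0$, then $\alpha=\beta$.
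\end{lem}

\begin{proof}
We recover $\alpha$ from the image $(V,d,\ell)$ of $x_\alpha$ in $B$. The commutative ring $R=\pi_0\Map_B(\mathbf 1,\mathbf 1)$ is nonzero, and
\[
\pi_0\Map(V,\mathbf 1)=R^\alpha,\qquad\pi_0\Map(V\otimes V,\mathbf 1)=R^{\alpha\times\alpha}.
\]
The morphism $d$ induces the pointwise product on both groups. The tensor product of morphisms gives the pairing $(p\otimes q)(i,j)=p(i)q(j)$.

Define ideals $I_\gamma\subset R^\alpha$ by recursion. Let $I_0$ be the whole ring, and take intersections at limit ordinals. Let $I_{\gamma+1}$ be the annihilator of
\[
N_\gamma=\{q:\ \ell\cdot(p\otimes q)=0\text{ for all }p\in I_\gamma\}.
\]
This recursion depends only on the equivalence class of $(V,d,\ell)$. If $I_\gamma$ consists of the functions supported on $\{i\geq\gamma\}$, then $N_\gamma$ consists of those supported on $\{j\leq\gamma\}$. By induction, $I_\gamma$ has this description for all $\gamma$. So $\alpha$ is the least $\gamma$ with $I_\gamma=0$.
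\end{proof}

\begin{notn}
Let $G$ be the presheaf of abelian group objects on $\Aff^\lambda$ given by
\[
G(S)=\Omega^\infty(H\bZ\otimes\Sigma^\infty_+X(S)).
\]
Thus $\pi_0G(S)$ is the free abelian group on $\pi_0X(S)$. Let $g_\alpha\colon*\to G$ be the image of $x_\alpha$, and let $t_\alpha\colon G\to G$ be translation by $g_\alpha$.
\end{notn}

\begin{lem}\label{H}
The module $\cH=\cO^{\aleph_1}(G)$ is an $\aleph_1$-compact object of $n\PR^{\aleph_1}$, and its image in $n\PR^\lambda$ is $\cO^\lambda(G)$.
\end{lem}

\begin{proof}
The functor $\Omega^\infty(H\bZ\otimes\Sigma^\infty_+-)$ on spaces preserves sifted colimits. It is therefore left Kan extended from the functor $k\mapsto\bZ^k$ on finite sets. The category of elements $E$ of the latter is countable and independent of $\lambda$. We obtain
\[
G\simeq\colim_{(k,v)\in E^{\op}}X^k,\qquad\cO^\lambda(G)\simeq\lim\nolimits_{(k,v)\in E}\cO^\lambda(X^k).
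\]
By Lemma~\ref{sharp}, the transition functors have linear left adjoints. So this limit is also the colimit of the modules $\cO^\lambda(X^k)$ along the functors $u_\sharp$; see \cite[\S5.5.3]{HTT} and \cite[\S5]{Ste20}.

The functors $u_\sharp$ preserve $\lambda$-compact objects, since their right adjoints preserve colimits. For $\lambda=\aleph_1$, this exhibits $\cH$ as a countable colimit of $\aleph_1$-compact objects of $n\PR^{\aleph_1}$. Base change of modules preserves colimits and linear adjunctions, and $f_n\cO^{\aleph_1}(X^k)\simeq\cO^\lambda(X^k)$ naturally in $k$. Hence $f_n\cH\simeq\cO^\lambda(G)$.
\end{proof}

\begin{thm}\label{wild}
The image of $\cH$ in $n\PR$ has a proper class of pairwise inequivalent autoequivalences.
\end{thm}

\begin{proof}
We first show that the autoequivalences $t_\alpha^*$ of $\cO^\lambda(G)$, for $\alpha<\lambda$, are pairwise inequivalent. Suppose $t_\alpha^*\simeq t_\beta^*$. Restricting along the zero section gives $g_\alpha^*\simeq g_\beta^*$.

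By Lemma~\ref{sharp}, the modules $\Gamma(S\times_{G,g_\alpha}*)$, for $S\to G$ with $S$ affine, are compatible with base change. They therefore define an object $\delta\in\cO^\lambda(G)$, and
\[
g_\beta^*\delta=\Gamma(Z_\beta),\qquad\text{where }Z_\beta=*\times_{g_\beta,G,g_\alpha}*.
\]
The presheaf $Z_\alpha$ has a global point. So $\Gamma(Z_\alpha)$ has $\Gamma(*)$ as a retract, and is nonzero. If $\beta\neq\alpha$, then $Z_\beta(\Spec B)$ is empty for all $B\neq0$ by Lemma~\ref{ordinals}. In that case $\Gamma(Z_\beta)$ is a limit of zero objects, hence zero. Thus $\alpha=\beta$.

The object $A=\cO^\lambda(G)$ is $\lambda$-compact. Apply Theorem~\ref{LS}, with $\lambda$ in place of $\kappa$, to squares from $A\sqcup A\to A$ to $A\to0$. It shows that the $t_\alpha^*$ stay pairwise inequivalent in $n\PR$. As $\lambda$ is arbitrary, the theorem follows.
\end{proof}

\begin{rmk}
The $\infty$-category $n\PR^\kappa$ is locally small. So for $n\geq3$ and $\kappa$ uncountable, some autoequivalence of $\cH$ in $n\PR$ does not come from $n\PR^\kappa$, and $n\PR^\kappa\to n\PR$ is not a monomorphism. For $\kappa=\aleph_0$ this follows from Theorem~\ref{finite}. This completes the proof of Theorem~\ref{C}. Taking for $C$ the unit of $(n+1)\PR^\kappa$, we also see that $C\to\widehat C$ need not be a monomorphism in dimensions four and above.
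\end{rmk}

\section{Auxiliary results}\label{sec:aux}

It remains to prove Proposition~\ref{dictionary} and Theorem~\ref{splitting}. Section~\ref{sec:traces} collects the elementary properties of traces, and Section~\ref{sec:tau} constructs the functor $\tau$. Section~\ref{sec:dictionary} proves the dictionary, and Section~\ref{sec:splitting} constructs the splittings. Throughout, $\kappa$ is uncountable and $M$ is a $\kappa$-model.

\subsection{Traces of \texorpdfstring{$\infty$}{infinity}-categories}\label{sec:traces}

\begin{lem}\label{basic}
The following hold for simplicial sets and maps in $M$.
\begin{enumerate}[leftmargin=*]
\item If $X$ is $\kappa$-small, then $X^M=X$. Traces commute with finite limits, joins, slices at a vertex, $\mathrm{Ex}^\infty$, and $\Fun(F,-)$ for $F$ finite.
\item Traces preserve $\infty$-categories, left fibrations, cocartesian fibrations, cocartesian edges, and finite limit and colimit cones. They preserve equivalences of $\infty$-categories, weak homotopy equivalences, and fully faithful functors. They preserve symmetric monoidal $\infty$-categories, functors and transformations.
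\item Let $a$ be an object and $p$ a cone in $\cA$. If $\Map_\cA(a,p(-))$ is a colimit cone of spaces, then so is $\Map_{\cA^M}(a,p^M(-))$.
\end{enumerate}
\end{lem}

\begin{proof}
The first claim of (1) is Remark~\ref{models}. In each construction listed in (1), a simplex is given by a finite list of simplices of the inputs. A finite list lies in $M$ exactly when its entries do.

For (2), consider a lifting problem against an inclusion of finite simplicial sets, with values in traces. It lies in $M$, so if it has a solution, it has one in $M$. Likewise, an edge in $M$ with a lift of its source in $M$ has a cocartesian lift in $M$. This proves the first sentence.

An equivalence has an inverse and homotopies in $M$, and these restrict to the traces. The case of weak homotopy equivalences follows by applying $\mathrm{Ex}^\infty$. That of fully faithful functors follows by passing to mapping spaces. The last sentence follows because the nerve of $\Fin_*$ is countable, hence equal to its trace.

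For (3), let $E=\cA_{a/}\times_\cA I^\triangleright$, where $I^\triangleright$ is the shape of $p$. By \cite[Proposition 3.3.4.5]{HTT}, the hypothesis says that $E|_I\to E$ is a weak homotopy equivalence. The conclusion says the same about the trace of this map.
\end{proof}

\begin{const}\label{T}
Regard $\CAT$ as the coherent nerve of the simplicial category of large quasi-categories. Restricting maps $\Delta^m\times\cC\to\cD$ in $M$ to $\Delta^m\times\cC^M\to\cD^M$ defines a functor
\[
T\colon\CAT{}^M\to\Cat,\qquad\cC\mapsto\cC^M,
\]
with a natural inclusion $T\cC\to\cC$. The functor $T$ preserves finite products, so $T$ and this transformation are symmetric monoidal.

Given $F\colon K\to\CAT$ in $M$, a simplex of its unstraightening over a fixed simplex of $K$ consists of finitely many simplices of values of $F$. So the trace of the unstraightening of $F$ is the unstraightening of $TF^M$. In particular, the symmetric monoidal structures on traces obtained from $T$ agree with those of Lemma~\ref{basic}(2).
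\end{const}

\subsection{Traces of presentable \texorpdfstring{$\infty$}{infinity}-categories}\label{sec:tau}

\begin{notn}
A \emph{sketch} $(K,R)$ is a small $\infty$-category $K$ with a small set $R$ of cones. For $p\colon I^\triangleright\to K$ in $R$, let
\[
s_p\colon\colim(yp|_I)\to yp(\infty)
\]
be the comparison map in $\cP(K)$, where $y$ is the Yoneda embedding. Let $\cP_R(K)$ be the localization of $\cP(K)$ at the maps $s_p$.

For $\cD$ presentable, colimit-preserving functors $\cP_R(K)\to\cD$ correspond to \emph{models} of the sketch, that is, to functors $K\to\cD$ taking $R$ to colimit cones \cite[Theorem 5.1.5.6 and Proposition 5.5.4.20]{HTT}. A model $K\to\cA$ is a \emph{presentation} if it induces an equivalence $\cP_R(K)\simeq\cA$. For example, each $\cA\in\PR^\mu$ is presented by $\cA_\mu$ with its $\mu$-small colimit cones.

The \emph{trace} of a sketch $(K,R)\in M$ is $(K^M,R^M)$, where $R^M=\{p^M:p\in R\cap M\}$.
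\end{notn}

\begin{lem}\label{key}
Let $(K,R)\in M$ be a sketch, and $\cA=\cP_R(K)\subset\cP(K)$ with reflector $L$. Let
\[
\rho\colon\cP(K)^M\to\cP(K^M),\qquad\rho(X)=\Map_{\cP(K)^M}(y^M(-),X),
\]
and let $L'$ be the reflector onto $\cP_{R^M}(K^M)$. Then $v=L'\rho|_{\cA^M}$ is $M$-cocontinuous, and $v\circ(Ly)^M$ is the canonical model of $(K^M,R^M)$.
\end{lem}

\begin{proof}
By Lemma~\ref{basic}(2), the functor $\rho y^M$ is the Yoneda embedding of $K^M$. By Lemma~\ref{basic}(3), $\rho$ is $M$-cocontinuous. It follows that $\rho(s_p)\simeq s_{p^M}$ for $p\in R\cap M$. Since $\rho$ preserves pushouts, $L'\rho$ inverts every pushout in $M$ of an iterated codiagonal of such an $s_p$.

We claim that $L'\rho$ inverts the unit $X\to LX$ for every $X\in\cP(K)^M$. By the small object argument \cite[Proposition 1.4.7]{DAGX}, the unit is the composite of a continuous chain $(X_\beta)_{\beta\leq\alpha}$. Each step $X_\beta\to X_{\beta+1}$ is a pushout of some $s_p$, or of an iterated codiagonal of some $s_p$. Choose such a chain in $M$. We show by induction on $\beta\in(\alpha+1)\cap M$ that $L'\rho$ inverts $X_0\to X_\beta$.
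\begin{itemize}[leftmargin=*]
\item If $\beta=\gamma+1$, then $\gamma\in M$. The cone $p$ and the pushout square for this step can be chosen in $M$, so $L'\rho$ inverts $X_\gamma\to X_\beta$.
\item If $\beta$ is a limit ordinal, then $M$-cocontinuity gives $L'\rho X_\beta\simeq\colim_{\gamma\in\beta\cap M}L'\rho X_\gamma$. All transition maps in this colimit are equivalences by induction.
\end{itemize}
This proves the claim. Hence $L'\rho$ inverts every morphism in $M$ that $L$ inverts.

Now let $p\in M$ be a colimit cone in $\cA$. There is, in $M$, a colimit cone $q$ in $\cP(K)$ and a map $q\to p$ that is the identity on the base and is inverted by $L$ at the cone point. Thus $vp^M\simeq L'\rho q^M$ is a colimit cone. The last assertion follows by applying $L'\rho$ to the trace of $y\to Ly$.
\end{proof}

\begin{defn}
Given a presentable $\cA\in M$, let $\tau\cA$ be the presentable $\infty$-category presented by $\cA^M$ together with the traces of all colimit cones of $\cA$ that lie in $M$. The canonical functor $\eta\colon\cA^M\to\tau\cA$ is the universal $M$-cocontinuous functor to a presentable $\infty$-category.
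\end{defn}

\begin{prop}\label{presentations}
Let $u\colon K\to\cA$ be a presentation by a sketch $(K,R)$, with all data in $M$. Then $\eta u^M\colon K^M\to\tau\cA$ is a presentation by $(K^M,R^M)$.
\end{prop}

\begin{proof}
We may assume $\cA=\cP_R(K)$ and $u=Ly$. Let $\cD$ be presentable. We must show that restriction along $u^M$ is an equivalence from $M$-cocontinuous functors $\cA^M\to\cD$ to models of $(K^M,R^M)$ in $\cD$. It is essentially surjective by Lemma~\ref{key}.

The functor $u$ is dense. So for $a\in\cA^M$, the tautological cone on $K\times_\cA\cA_{/a}$ is a colimit cone in $M$. Its trace is the tautological cone for $u^M$. Hence every $M$-cocontinuous functor is the left Kan extension of its restriction along $u^M$, and restriction is fully faithful.
\end{proof}

\begin{lem}\label{Tcolim}
The functor $T\colon\Cat^M\to\Cat$ is $M$-cocontinuous.
\end{lem}

\begin{proof}
Through complete Segal spaces, $\Cat$ is presented by $\Delta$ with the Segal cones and the completeness cone. These are countably many finite cones, so this sketch equals its trace. By Lemma~\ref{basic}(1), $T$ induces equivalences
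\[
\Map_{\Cat^M}([m],\cC)\simeq\Map_{\Cat}([m],\cC^M).
\]
So $\rho(\cC)$ is naturally the complete Segal space of $T\cC$. Thus $T$ is the functor $v$ of Lemma~\ref{key}.
\end{proof}

\begin{const}\label{functoriality}
Let $\Sk^\otimes$ be the following $\infty$-operad, faithful over $\CAT{}^\times$. Its objects are the sketches, and the presentable $\infty$-categories equipped with all their colimit cones. Its operations are the functors $K_1\times\dots\times K_m\to K$ that preserve the distinguished cones, up to equivalence, in each variable.

By \cite[\S4.8.1]{HA}, $\PR^\otimes$ is a full suboperad. Applying the universal property of $\cP_R(K)$ one variable at a time shows that its inclusion has a left adjoint over $\Fin_*$. This left adjoint is a map of $\infty$-operads.

Equip $\cA^M$ with the traces of the colimit cones in $M$. Then $T$ lifts to a map of $\infty$-operads $\PR^M\to\Sk$. Composing with the left adjoint makes $\tau$ a lax symmetric monoidal functor and $\eta$ a monoidal transformation. For $\cW\in\CAlg(\PR)^M$, morphisms out of $\tau\cW$ in $\CAlg(\PR)$ correspond to $M$-cocontinuous symmetric monoidal functors out of $\cW^M$.
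\end{const}

\begin{thm}\label{tau}
The functor $\tau$ has the following properties.
\begin{enumerate}[leftmargin=*]
\item It takes values in the $\kappa$-compact objects of $\PR^\kappa$.
\item It is symmetric monoidal.
\item It is $M$-cocontinuous.
\item On $(\PR^\kappa)^M$ there is a monoidal transformation $\varepsilon\colon\tau\cA\to\cA$ in $\PR^\kappa$ such that $\varepsilon\eta$ restricts to the inclusion on $(\cA_\kappa)^M$. It is an equivalence for $\cA=\cP([m])$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) The sketch $(K,R)$ defining $\tau\cA$ has $K$ $\kappa$-small, and has fewer than $\kappa$ cones, all of $\kappa$-small shape. So the $s_p$ are maps between $\kappa$-compact presheaves, and $\tau\cA$ is the pushout of
\[
\textstyle\cP(K)\leftarrow\cP(\coprod_R[1])\to\cP(\coprod_R[0]).
\]
This is a pushout of $\kappa$-compact objects of $\PR^\kappa$. The values of $\eta$ are $\kappa$-compact generators. They are preserved by the images under $\tau$ of all operations, so $\tau$ lands in $\PR^\kappa$.

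(2) Choose presentations $(K,R)$ of $\cA$ and $(K',R')$ of $\cA'$ in $M$. Then $\cA\otimes\cA'$ is presented by $K\times K'$ with the cones $(p,k')$ and $(k,p')$, where $p\in R$, $p'\in R'$, and $k,k'$ are objects. The trace of this sketch is the same construction applied to the two traces. So $\tau\cA\otimes\tau\cA'\to\tau(\cA\otimes\cA')$ is an equivalence by Proposition~\ref{presentations}. For the unit, use the presentation of $\cS$ by $[0]$ with no cones.

(3) Let $\cA_\bullet\colon I^\triangleright\to\PR$ be a colimit cone in $M$. Choose $\mu\in M$ such that its restriction to $I$ lies in $\PR^\mu$. For $i\in I$, let $K_i=(\cA_i)_\mu$, and let $R_i$ consist of the $\mu$-small colimit cones. Extend $K_\bullet$ to a colimit cone in $\Cat$, with a natural transformation $K_\bullet\to\cA_\bullet$. Let $R_\infty$ consist of the images of the $R_i$. The models of $(K_\infty,R_\infty)$ form the limit of the $\infty$-categories of models of the $(K_i,R_i)$, so $K_\infty\to\cA_\infty$ is a presentation. Choose all these data in $M$.

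By Lemma~\ref{Tcolim}, we have $K_\infty^M\simeq\colim_{i\in I^M}K_i^M$. By elementarity, $R_\infty^M$ consists of the images of the $R_i^M$ with $i\in I^M$. So the models of $(K_\infty^M,R_\infty^M)$ in a presentable $\cD$ form the limit, over $i\in I^M$, of the models of $(K_i^M,R_i^M)$. By Proposition~\ref{presentations} and naturality of $\eta$, this says that $\tau\cA_\infty\simeq\colim_{i\in I^M}\tau\cA_i$ in $\PR$. The same then holds in $\PR^\kappa$ by Remark~\ref{facts}(1).

(4) Let $\tau'\cA$ be presented by $(\cA_\kappa)^M$ with the $\kappa$-small colimit cones in $M$. As in Construction~\ref{functoriality}, $\tau'$ is lax symmetric monoidal. These cones equal their traces, so the inclusion $(\cA_\kappa)^M\to\cA$ is a model. We obtain monoidal transformations
\[
\tau\cA\leftarrow\tau'\cA\to\cA.
\]
The left one is an equivalence by Proposition~\ref{presentations}, and this defines $\varepsilon$. By the same proposition, $[m]$ with no cones presents both $\cP([m])$ and $\tau\cP([m])$.
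\end{proof}

\begin{rmk}\label{reformulation}
Since $\tau'\simeq\tau$, a morphism out of $\tau\cV$ is determined by its restriction to $(\cV_\kappa)^M$. So $f\colon\cV\to\cW$ has an $M$-splitting exactly when $\varepsilon\colon\tau\cV\to\cV$ factors through $\tau f$ in $\PR$. Symmetric monoidal splittings, with a monoidal equivalence on $(\cV_\kappa)^M$, correspond in the same way to factorizations in $\CAlg(\PR)$.
\end{rmk}

\subsection{Hereditarily cocomplete \texorpdfstring{$(\infty,n)$}{(infinity,n)}-categories}\label{sec:dictionary}

We use two facts about the enriched presheaf functor $\cP_\cV\colon\Cat(\cV)\to\Mod_\cV(\PR)$. It is the free cocompletion \cite[Theorem 5.1]{Hei23}. It is symmetric monoidal, and takes change of enrichment to base change \cite{RZ25}.

\begin{proof}[Proof of Proposition~\ref{dictionary}]
Let $P_0^\kappa$ be the identity. Assume the result for $n$, write $\cV=n\PR^\kappa$, and set
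\[
P_{n+1}^\kappa(J)=\cV\otimes_{Cat_{(\infty,n)}}\cP_{Cat_{(\infty,n)}}(J).
\]
This is symmetric monoidal, and $f_{n+1}P_{n+1}^\kappa\simeq P_{n+1}^\lambda$ by transitivity of base change. Its right adjoint sends $\cX$ to the $\cV$-category $\cX_\kappa$, and then applies $U_n^\kappa$ to homs.

The functor $P_{n+1}^\kappa$ sends the point to the unit. It sends the suspension of an $(\infty,n)$-category $K$ to the module freely generated by objects $x,y$ and a map $P_n^\kappa(K)\otimes x\to y$. So it sends the cells to $\kappa$-compact objects, and hence lies in $\PR^\kappa$. We examine the two steps of the right adjoint in turn.

First, let $A$ be a small $\cV$-category with $\kappa$-small conical colimits and tensors by $\cV_\kappa$. Let $\Ind A$ be the $\cV$-linear localization of $\cP_\cV(A)$ at the comparison maps for these colimits. The representables are local. In $\Ind A$ they are $\kappa$-compact generators, closed under $\kappa$-small colimits, so $(\Ind A)_\kappa\simeq A$. Conversely, $\cX\simeq\Ind(\cX_\kappa)$ by \cite[Proposition 3.7]{Aok25}. Moreover, $\Ind A_1\otimes_\cV\dots\otimes_\cV\Ind A_k$ is the localization of $\cP_\cV(A_1\otimes\dots\otimes A_k)$ at the comparison maps in each variable. Hence $\cX\mapsto\cX_\kappa$ is a monomorphism of $\infty$-operads. Its image consists of such $A$, and of the $\cV$-functors preserving these colimits in each variable.

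Second, enriched $\infty$-categories are algebras over certain $\infty$-operads, and enriched functors of several variables are multimorphisms of such algebras; see \cite{GH15} and \cite[\S2]{Ste20}. Since $U_n^\kappa$ is a monomorphism of $\infty$-operads, lifting these data along it is a property. The property is checked on homs, on composition maps, and on the maps induced on homs. For categories it is Definition~\ref{hereditary}(1). For functors it is hereditary $\kappa$-cocontinuity on homs in each variable, since the joint action on homs is obtained from the separate actions by composition. Completeness is unaffected, because the underlying $\infty$-category does not change.

It remains to compare colimits in $A$ with colimits in its underlying $(\infty,n+1)$-category. The conservative right adjoint $U_n^\kappa$ preserves and reflects limits, so conical colimits agree. As $P_n^\kappa$ is monoidal, we have $U_n^\kappa[P_n^\kappa K,w]\simeq\Fun(K,U_n^\kappa w)$ for $w\in\cV$. So tensors by $P_n^\kappa K$ agree with tensors by $K$. Finally, conservativity implies that the objects $P_n^\kappa K$, with $K$ $\kappa$-compact, generate $\cV_\kappa$ under $\kappa$-small colimits. Given conical colimits, existence and preservation of tensors by $\cV_\kappa$ can therefore be checked on these objects. This gives Definition~\ref{hereditary}(2).
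\end{proof}

\begin{cor}\label{epi}
The functor $\CAlg(f_n)$ is an epimorphism in $\PR$.
\end{cor}

\begin{proof}
The right adjoint $g_n$ of $f_n$ satisfies $U_n^\kappa g_n\simeq U_n^\lambda$, so it is a monomorphism of $\infty$-operads. Hence $\CAlg(g_n)$ is a monomorphism of $\infty$-categories. The claim follows because pushouts in $\PR$ are computed as pullbacks of right adjoints.
\end{proof}

\subsection{Construction of the splittings}\label{sec:splitting}

We first extend $\tau$ to modules.

\begin{lem}\label{modules}
Let $f\colon\cV\to\cW$ be a morphism of $\CAlg(\PR)$ in $M$, with $\cV\in\CAlg(\PR^\kappa)$.
\begin{enumerate}[leftmargin=*]
\item The functor $\tau$ induces an $M$-cocontinuous symmetric monoidal functor
\[
\Mod_\cW(\PR)^M\to\Mod_{\tau\cW}(\PR^\kappa)
\]
with $\kappa$-compact values.
\item There is a monoidal equivalence $\tau(\cW\otimes_\cV\cX)\simeq\tau\cW\otimes_{\tau\cV}\tau\cX$, natural in $\cX\in\Mod_\cV(\PR)^M$.
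\item The transformation $\varepsilon$ induces a monoidal transformation $\cV\otimes_{\tau\cV}\tau\cX\to\cX$ on $\Mod_\cV(\PR^\kappa)^M$. It is an equivalence when $\cX$ is $\kappa$-compact.
\end{enumerate}
\end{lem}

\begin{proof}
For $\cC=\PR$ or $\PR^\kappa$, consider the cocartesian fibration
\[
\Mod(\cC)^\otimes\to\CAlg(\cC)\times\Fin_*
\]
of \cite[Theorem 4.5.3.1]{HA}. It encodes the symmetric monoidal $\infty$-categories of modules and base change between them. Its simplices are given by diagrams in $\cC^\otimes$ of countable shape. A simplex in $M$ thus takes values in $(\cC^\otimes)^M$, and $\tau$ can be applied to it. We obtain a map
\[
(\Mod(\PR)^\otimes)^M\to\Mod(\PR^\kappa)^\otimes
\]
over the corresponding map of bases.

Cocartesian edges exhibit relative tensor products, so they are detected by augmented bar constructions being colimit cones. For an edge in $M$, these are cones of countable shape in $M$, which $\tau$ preserves by Theorem~\ref{tau}(2) and (3). So the map preserves cocartesian edges. This gives the symmetric monoidal functor in (1) and the equivalence in (2). The functor is $M$-cocontinuous because colimits of modules are computed on underlying objects. Its values are $\kappa$-compact by Theorem~\ref{tau}(1) and Remark~\ref{facts}(4).

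In the same way, $\varepsilon$ gives a transformation from $\tau$ to the inclusion on $(\Mod_\cV(\PR^\kappa)^\otimes)^M$, lying over the edge $\varepsilon\colon\tau\cV\to\cV$. Factoring it through cocartesian transport gives the transformation in (3). At $\cX=\cV\otimes\cP([m])$ it is $\cV\otimes\varepsilon_{\cP([m])}$, which is an equivalence by Theorem~\ref{tau}(4).

Every $\kappa$-compact module arises from these by a transfinite iteration of $\kappa$-small colimits, since retracts are countable colimits. We induct on the first stage at which $\cX\in M$ appears. If $\cX$ is equivalent to a generator, it is so by an equivalence in $M$. Otherwise, $\cX$ is the colimit of a $\kappa$-small diagram of modules from earlier stages, and we choose the cone in $M$. All its values then lie in $M$, and it equals its trace. Both sides of the transformation preserve this colimit, which completes the induction.
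\end{proof}

\begin{proof}[Proof of Theorem~\ref{splitting}]
We treat the three functors in order.

\emph{The functor $f_n$.} Write $\cV=n\PR^\kappa$ and $\cW=n\PR^\lambda$. We construct by induction a morphism
\[
\bar r_n\colon\tau\cW\to\cV\quad\text{in }\CAlg(\PR^\kappa),\qquad\text{with}\quad\bar r_n\circ\tau f_n\simeq\varepsilon.
\]
This suffices by Remark~\ref{reformulation}. For $n=0$, take $\bar r_0=\varepsilon$. Given $\bar r_n$, use base change along it to define
\[
r\colon\Mod_\cW(\PR^\lambda)^M\to\Mod_\cV(\PR^\kappa),\qquad r(\cY)=\cV\otimes_{\tau\cW}\tau\cY.
\]
By Lemma~\ref{modules}(1), $r$ is symmetric monoidal and $M$-cocontinuous, and has $\kappa$-compact values. So it induces a morphism $\bar r_{n+1}$ in $\CAlg(\PR^\kappa)$. By Lemma~\ref{modules}(2) and (3), for $\kappa$-compact $\cX\in((n+1)\PR^\kappa)^M$ we have natural monoidal equivalences
\[
rf_{n+1}(\cX)=\cV\otimes_{\tau\cW}\tau(\cW\otimes_\cV\cX)\simeq\cV\otimes_{\tau\cW}\tau\cW\otimes_{\tau\cV}\tau\cX\simeq\cV\otimes_{\tau\cV}\tau\cX\simeq\cX.
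\]
The second equivalence uses $\bar r_n\circ\tau f_n\simeq\varepsilon$. By Remark~\ref{reformulation}, we obtain $\bar r_{n+1}\circ\tau f_{n+1}\simeq\varepsilon$.

\emph{The functor $\CAlg(f_n)$.} Now let $r\colon\cW^M\to\cV$ be the symmetric monoidal splitting of $f_n$. Commutative algebras are diagrams of countable shape, so $r$ induces
\[
r'\colon\CAlg(\cW)^M\to\CAlg(\cV).
\]
By Remark~\ref{facts}(4), the composite $r'\circ\CAlg(f_n)^M$ is equivalent to the inclusion on $\kappa$-compact algebras. It remains to see that $r'$ is $M$-cocontinuous.

Geometric realizations of algebras and free algebras are both computed by colimits of countable shape in $\cW$. So $r'$ preserves the geometric realizations in $M$, and the natural map $\Sym\circ\,r\to r'\circ\Sym^M$ is an equivalence. In particular, $r'$ takes the trace of $\Sym\circ\,q$ to a colimit cone for every colimit cone $q\in M$ in $\cW$.

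Let $p\in M$ be any colimit cone in $\CAlg(\cW)$. Apply the bar resolution to its base and take colimits. This writes $p$, in $M$, as the geometric realization of colimit cones of the form $\Sym\circ\,q$. Hence $r'p^M$ is a geometric realization of colimit cones, and so is a colimit cone.

\emph{The functor $f_\infty$.} Write $\cR_n^\kappa=\CAlg(n\PR^\kappa)$, and likewise for $\lambda$. The functor $\tau$ preserves the countable colimits in $M$. So the restriction map
\[
\Map_\PR(\tau\St^\lambda,\St^\kappa)\to\Map_\PR(\tau\St^\kappa,\St^\kappa)
\]
is the limit over $n$ of the maps
\[
\Map_\PR(\tau\cR_n^\lambda,\St^\kappa)\to\Map_\PR(\tau\cR_n^\kappa,\St^\kappa).
\]
These maps are monomorphisms. Indeed, $\CAlg(f_n)$ is an epimorphism by Corollary~\ref{epi}, and $\tau$ preserves pushouts, hence epimorphisms.

By naturality, the image of $\varepsilon\colon\tau\St^\kappa\to\St^\kappa$ at stage $n$ is the composite $\tau\cR_n^\kappa\xrightarrow{\varepsilon}\cR_n^\kappa\to\St^\kappa$. The fiber over it is nonempty by the previous case, hence contractible. The fiber over $\varepsilon$ is the limit of these fibers, so it is contractible too. Thus $\varepsilon$ factors through $\tau f_\infty$, and Remark~\ref{reformulation} gives the splitting.
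\end{proof}

\end{document}
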